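\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\title{Entropic uncertainty for mutually unbiased bases\\ in prime dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study measurements in $k$ of the $p+1$ standard mutually unbiased bases of $\C^p$, where $p$ is an odd prime. For $2\le k\le p^{1/5}$, we prove that the average Shannon entropy of the outcome is at least $\frac12\log(pk)-O(1)$, for every choice of bases and every state. This is best possible up to the additive constant, and the analogous statement in square dimensions is false. For all larger $k$, we obtain the same bound, with a loss of $\frac12\log\log p$, for almost every choice of bases. The main tool is the Szemer\'edi--Trotter theorem over prime fields.
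\end{abstract}

\section{Introduction}
Let $p$ be an odd prime, write $e_p(x)=\exp(2\pi ix/p)$, and identify $\C^p$ with the space of functions on $\F_p$. For $\theta,j\in\F_p$, put
\[
b_{\theta,j}(x):=p^{-1/2}e_p(\theta x^2-jx),
\]
and let $b_{\infty,j}$ be the indicator function of $\{j\}$. The sets $\{b_{\theta,j}\colon j\in\F_p\}$, with $\theta\in\F_p\cup\{\infty\}$, are the \emph{standard mutually unbiased bases} \cite{Iv81,WF}. Each of them is orthonormal, and $|\langle b_{\theta,j},b_{\theta',j'}\rangle|^2=1/p$ whenever $\theta\ne\theta'$. For a unit vector $\psi\in\C^p$ and a set $\Theta\subset\F_p\cup\{\infty\}$ with $k\ge2$ elements, we define
\[
H_\theta(\psi):=-\sum_{j\in\F_p}|\langle b_{\theta,j},\psi\rangle|^2\log|\langle b_{\theta,j},\psi\rangle|^2,
\qquad
h(\Theta):=\min_{\|\psi\|=1}\frac1k\sum_{\theta\in\Theta}H_\theta(\psi).
\]
By concavity, allowing mixed states does not change the minimum. All logarithms are natural, $C$ denotes a positive absolute constant, and the constants implied by $\ll$ and $O(\cdot)$ are absolute.

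A lower bound on $h(\Theta)$ is called an entropic uncertainty relation. The inequality of Maassen and Uffink \cite{MU}, averaged over pairs of bases, gives
\begin{equation}\label{MU}
h(\Theta)\ge\tfrac12\log p,
\end{equation}
with equality for $k=2$. For the complete family, Ivanovi\'c \cite{Iv92} and S\'anchez \cite{Sa} proved that $h(\Theta)\ge\log\frac{p+1}2$. Their method extends to all $k$ (see Wu, Yu and M\o lmer \cite{WYM}) and gives
\begin{equation}\label{WYM}
h(\Theta)\ge\log\frac{pk}{p+k-1},
\end{equation}
which is weaker than \eqref{MU} for $k\le\sqrt p$. What happens between two bases and a complete family is a well-known open problem; see the surveys \cite{WW,CBTW}.

One reason for the difficulty is that unbiasedness by itself is not enough. Ballester and Wehner \cite{BW} showed that if $d$ is the square of a prime power, then there are $\sqrt d$ mutually unbiased bases of $\C^d$ whose minimal average entropy is exactly $\frac12\log d$. In prime dimension, Ambainis \cite{Am} showed that \eqref{MU} can be improved at most marginally for any three standard bases, and also for certain larger families. To our knowledge, it was not known whether $h(\Theta)-\frac12\log p$ must tend to infinity with $k$, uniformly in $p$ and $\Theta$. We show that it does, and we find the exact rate.

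\begin{theorem}\label{thm1}
For every $\Theta\subset\F_p\cup\{\infty\}$ with $k\ge2$ elements, we have
\[
h(\Theta)\ge\tfrac12\log p+\tfrac12\log\min\{k,p^{1/5}\}-C.
\]
\end{theorem}

The matching upper bound holds for all $k$.

\begin{theorem}\label{thm2}
For every $2\le k\le p+1$, there is a set $\Theta$ with $k$ elements such that
\[
h(\Theta)\le\tfrac12\log(pk)+C.
\]
\end{theorem}

Together, the two theorems give
\[
\min_{|\Theta|=k}h(\Theta)=\tfrac12\log(pk)+O(1)\qquad\text{for }2\le k\le p^{1/5}.
\]
Theorem \ref{thm1} improves both \eqref{MU} and \eqref{WYM} by an unbounded amount whenever $k\to\infty$ and $k=o(p^{3/5})$. We do not know whether the lower bound $\frac12\log(pk)-C$ holds for every $\Theta$ when $k>p^{1/5}$. For almost every $\Theta$, we come close to it in the whole range.

\begin{theorem}\label{thm3}
Let $2\le k\le p+1$. All but a proportion $O(1/p)$ of the sets $\Theta$ with $k$ elements satisfy
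\[
h(\Theta)\ge\tfrac12\log(pk)-\tfrac12\log\log p-C.
\]
\end{theorem}

These results apply to the locking of classical information, introduced by DiVincenzo, Horodecki, Leung, Smolin and Terhal \cite{DHLST}. Suppose that a uniformly random label $(\theta,j)\in\Theta\times\F_p$ is encoded in the state $b_{\theta,j}$. Let $I_{\rm acc}(\Theta)$ be the largest mutual information between the label and the outcome of a measurement of this state. For two bases it equals $\frac12\log p$. In the examples of \cite{BW}, further bases hide no further information. In prime dimension, sufficiently many standard bases always do.

\begin{corollary}\label{cor}
If $2\le k=|\Theta|\le p^{1/5}$, then $I_{\rm acc}(\Theta)\le\frac12\log(p/k)+C$. For each such $k$, some $\Theta$ attains this bound up to an additive constant.
\end{corollary}

Section 2 contains the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section 3, which ends with the deduction of Corollary \ref{cor}.

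\section{Proof of Theorem \ref{thm1}}
Inner products are linear in the second variable. For an operator $T$, we write $\|T\|$ for its operator norm and $\|T\|_{\HS}$ for its Hilbert--Schmidt norm. Norms of functions are taken with respect to counting measure. For $F\colon\F_p\to\C$, we put
\[
\widehat F(s):=\frac1p\sum_jF(j)e_p(-sj),
\qquad\text{so that}\qquad
F(j)=\sum_s\widehat F(s)e_p(sj),\quad \|F\|_2^2=p\|\widehat F\|_2^2 .
\]

We recall how the standard bases arise from the Heisenberg group. For $\xi=(a,b)\in\F_p^2$, define the unitary operator
\[
W(\xi)\psi(x):=e_p(bx-ab/2)\,\psi(x-a).
\]
With $[\xi,\eta]:=\xi_2\eta_1-\xi_1\eta_2$, we have $W(\xi)^*=W(-\xi)$ and
\begin{equation}\label{weyl}
W(\xi)W(\eta)=e_p([\xi,\eta]/2)\,W(\xi+\eta)=e_p([\xi,\eta])\,W(\eta)W(\xi).
\end{equation}
Since $W(\xi)$ has trace zero for $\xi\ne0$, every $f\colon\F_p^2\to\C$ satisfies
\begin{equation}\label{parseval}
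\Big\|\sum_\xi f(\xi)W(\xi)\Big\|_{\HS}^2=p\|f\|_2^2 .
\end{equation}
Let $v_\theta:=(1,2\theta)$ for $\theta\in\F_p$, and let $v_\infty:=(0,1)$. These vectors represent the $p+1$ directions in $\F_p^2$, and a direct computation gives $W(sv_\theta)b_{\theta,j}=e_p(sj)b_{\theta,j}$. Therefore
\[
D_\theta(F):=\sum_jF(j)\,b_{\theta,j}b_{\theta,j}^*=\sum_s\widehat F(s)W(sv_\theta).
\]
In particular, $D_\theta(1_S)$ is the orthogonal projection onto the span of $\{b_{\theta,j}\colon j\in S\}$.

We will use two elementary lemmas.

\begin{lemma}\label{entries}
Suppose that $\theta\ne\theta_0$, and that $\varphi$ is a unit vector in the span of at most $M$ of the vectors $b_{\theta_0,j}$. Then
\[
|\langle\varphi,D_\theta(F)\varphi\rangle|\le M\|\widehat F\|_\infty .
\]
\end{lemma}

\begin{proof}
Put $c=[v_{\theta_0},v_\theta]\ne0$. By \eqref{weyl}, the vector $W(sv_\theta)b_{\theta_0,j}$ is an eigenvector of $W(v_{\theta_0})$ with eigenvalue $e_p(j+cs)$, so it equals $b_{\theta_0,j+cs}$ up to a phase. Hence the $(i,j)$ entry of $D_\theta(F)$ in the basis indexed by $\theta_0$ has modulus $|\widehat F((i-j)/c)|$. The coordinates of $\varphi$ in this basis have $\ell^1$ norm at most $\sqrt M$, and the claim follows.
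\end{proof}

\begin{lemma}\label{gram}
Let $F_\theta$, $\theta\in\Theta$, be non-negative functions on $\F_p$. Then
\[
\Big\|\sum_{\theta\in\Theta}D_\theta(F_\theta)\Big\|\le\max_\theta\|F_\theta\|_\infty+\Big(\frac1p\sum_{\theta\ne\theta'}\|F_\theta\|_1\|F_{\theta'}\|_1\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The operator on the left is $BB^*$, where $B$ has the columns $F_\theta(j)^{1/2}b_{\theta,j}$. It has the same norm as $B^*B$. The first term on the right is the norm of the diagonal part of $B^*B$, and the second is the Hilbert--Schmidt norm of its off-diagonal part.
\end{proof}

The main step is the next theorem, which we prove in Subsection \ref{sub}. It says that a state cannot be concentrated on much fewer than $\sqrt{pk}$ outcomes in each of $k$ bases.

\begin{theorem}\label{proj}
Let $2\le k=|\Theta|\le p^{1/5}$ and $M>0$. If the sets $S_\theta\subset\F_p$ satisfy $|S_\theta|\le M$ for all $\theta\in\Theta$, then
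\[
\Big\|\frac1k\sum_{\theta\in\Theta}D_\theta(1_{S_\theta})\Big\|\ll\frac1k+\Big(\frac{M^2}{pk}\Big)^{1/8}.
\]
\end{theorem}

Norms of sums of projections are also the input of majorization uncertainty relations such as \cite{RPZ}. We pass from them to entropy by a direct integration. Some care is needed, because integrating the term $1/k$ over all scales would lose $(\log p)/k$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $k'=\min\{k,\lfloor p^{1/5}\rfloor\}$. If $k'\le2$, the theorem follows from \eqref{MU}. Otherwise, the average of $H_\theta(\psi)$ over $\Theta$ is the mean of its averages over the $k'$-element subsets of $\Theta$. We may therefore assume that $3\le k\le p^{1/5}$.

Fix a unit vector $\psi$, and let $q_{\theta,1}\ge\dots\ge q_{\theta,p}$ be the numbers $|\langle b_{\theta,j},\psi\rangle|^2$ in decreasing order. For real $M>0$, set
\[
m_\theta(M):=\sum_{i\le\min\{M,p\}}q_{\theta,i},\qquad m(M):=\frac1k\sum_{\theta\in\Theta}m_\theta(M).
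\]
Note that $m_\theta(M)=\langle\psi,D_\theta(1_S)\psi\rangle$ for a set $S$ with at most $M$ elements. Since $q_{\theta,i}\le1/i$,
\begin{equation}\label{layer}
\frac1k\sum_{\theta\in\Theta}H_\theta(\psi)\ge\frac1k\sum_{\theta\in\Theta}\sum_iq_{\theta,i}\log i=\int_1^\infty(1-m(M))\frac{dM}M .
\end{equation}
Let $N_0=\sqrt{pk}$ and $M_0=N_0/k^2$. As $m(M)=0$ for $M<1$, the last integral equals
\begin{equation}\label{split}
\log N_0-\int_{M_0}^{N_0}m(M)\frac{dM}M-\int_0^{M_0}m(M)\frac{dM}M+\int_{N_0}^\infty(1-m(N))\frac{dN}N .
\end{equation}
We treat the two negative terms separately.
\begin{enumerate}
\item If $M_0\le M\le N_0$, then $1/k\le(M/N_0)^{1/2}$, so Theorem \ref{proj} gives $m(M)\ll(M/N_0)^{1/4}$. Thus the first integral in \eqref{split} is $O(1)$.

\item For $t\ge0$, take $M=M_0e^{-2t}$ and $N=N_0e^t$. For each $\theta'\in\Theta$, Lemma \ref{gram} gives
\[
\sum_{\theta\ne\theta'}m_\theta(M)+m_{\theta'}(N)\le1+\Big(\frac{k^2M^2+2kMN}p\Big)^{1/2}
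=1+\Big(\frac{e^{-4t}}k+2e^{-t}\Big)^{1/2}.
\]
Averaging over $\theta'$ and using $k-1\ge2$, we get
\[
2m(M_0e^{-2t})\le1-m(N_0e^t)+2e^{-t/2}.
\]
Integration over $t\ge0$ now yields
\[
\int_0^{M_0}m(M)\frac{dM}M\le\int_{N_0}^\infty(1-m(N))\frac{dN}N+4 .
\]
\end{enumerate}
Hence \eqref{split} is at least $\frac12\log(pk)-O(1)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{proj}}\label{sub}
The arithmetic input is the Szemer\'edi--Trotter theorem over prime fields, proved recently by Lewko \cite{Le} and, independently, by Miao and Xie \cite{MX}. We use it in the following form.

\begin{lemma}[\cite{Le}, Theorem 1]\label{ST}
The number of incidences between $m$ distinct points and $n$ distinct lines in $\F_p^2$ is at most
\[
3(mn)^{2/3}+m+n+\frac{mn}p .
\]
\end{lemma}

In the next two lemmas, $M$ and $\beta$ are positive numbers, and the functions $F_\theta\colon\F_p\to\C$ satisfy
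\begin{equation}\label{hyp}
\sum_jF_\theta(j)=0,\qquad\|F_\theta\|_2^2\le M,\qquad\|F_\theta\|_\infty\le\beta .
\end{equation}
We write $z\cdot v$ for the usual dot product on $\F_p^2$. For $\theta\ne\theta'$, the map $z\mapsto(z\cdot v_\theta,z\cdot v_{\theta'})$ is a bijection of $\F_p^2$.

\begin{lemma}\label{fourth}
Let $1\le|\Theta|\le k$, and define
\[
G(z):=\sum_{\theta\in\Theta}F_\theta(z\cdot v_\theta),\qquad
\Omega:=\Big\{z\in\F_p^2\colon|G(z)|>16\max_{\theta\in\Theta}|F_\theta(z\cdot v_\theta)|\Big\}.
\]
Then
\[
\sum_{z\in\Omega}|G(z)|^4\ll k^3M^2+k^4\beta^2M .
\]
\end{lemma}

\begin{proof}
The summands of $G$ are orthogonal, because each $F_\theta$ has mean zero. So $\|G\|_2^2\le pkM$. With $\lambda_0=8k\sqrt{M/p}$, the points where $|G|\le\lambda_0$ therefore contribute at most $\lambda_0^2pkM=64k^3M^2$.

For $\theta\in\Theta$ and $j\in\F_p$, give the line $\{z\colon z\cdot v_\theta=j\}$ the weight $|F_\theta(j)|$. Let $L_t$ be the set of these lines of weight greater than $t$, and let $n(t)=|L_t|$. By \eqref{hyp} and the Cauchy--Schwarz inequality,
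\begin{equation}\label{moments}
\int_0^\infty n(t)\,dt\le k\sqrt{pM},\qquad\int_0^\infty2t\,n(t)\,dt\le kM,\qquad n(t)=0\ \text{ for }t\ge\beta .
\end{equation}

Fix $\lambda=2^i\lambda_0$ with $i\ge0$. Let $E=\{z\in\Omega\colon\lambda<|G(z)|\le2\lambda\}$ and $u=\lambda/(8k)$. By the definition of $\Omega$, each weighted line that meets $E$ has weight less than $\lambda/8$. Writing $I(E,L_t)$ for the number of incidences, we get
\[
\lambda|E|\le\sum_{z\in E}\sum_{\theta\in\Theta}|F_\theta(z\cdot v_\theta)|=\int_0^{\lambda/8}I(E,L_t)\,dt .
\]
For $t\le u$ we use $I(E,L_t)\le k|E|$, so this range contributes at most $\lambda|E|/8$. For $t>u$ we use Lemma \ref{ST}. Its term $|E|$ contributes at most $\lambda|E|/8$. By \eqref{moments}, its term $|E|n(t)/p$ contributes at most $\lambda_0|E|/8\le\lambda|E|/8$. We are left with
\[
\frac58\lambda|E|\le3|E|^{2/3}\int_u^\infty n(t)^{2/3}\,dt+\int_u^\infty n(t)\,dt ,
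\]
and hence
\begin{equation}\label{level}
\lambda^4|E|\ll\lambda\Big(\int_u^\infty n(t)^{2/3}\,dt\Big)^3+\lambda^3\int_u^\infty n(t)\,dt .
\end{equation}
Let $J=\int_u^\infty t^{3/4}n(t)\,dt$. Then $2J\le kMu^{-1/4}$ by \eqref{moments}, and H\"older's inequality gives
\[
\Big(\int_u^\infty n(t)^{2/3}\,dt\Big)^3\le J^2\int_u^\infty t^{-3/2}\,dt=2u^{-1/2}J^2\le kMu^{-3/4}J .
\]
Since $\lambda=8ku$, the bound \eqref{level} becomes
\[
\lambda^4|E|\ll k^2Mu^{1/4}\int_u^\infty t^{3/4}n(t)\,dt+k^3u^3\int_u^\infty n(t)\,dt .
\]
We now sum over $i\ge0$. The values of $u$ form a geometric progression, so $\sum_{u\le t}u^{1/4}\ll t^{1/4}$ and $\sum_{u\le t}u^3\ll t^3$. Thus the points of $\Omega$ where $|G|>\lambda_0$ contribute
\[
\ll k^2M\int_0^\infty t\,n(t)\,dt+k^3\int_0^\beta t^3n(t)\,dt\ll k^3M^2+k^4\beta^2M.\qedhere
\]
\end{proof}

The restriction to $\Omega$ can be removed in a bilinear estimate.

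\begin{lemma}\label{bilinear}
Let $\Theta_1,\Theta_2$ be disjoint sets with at most $k$ elements each, and let $G_i(z)=\sum_{\theta\in\Theta_i}F_\theta(z\cdot v_\theta)$. Then
\[
\sum_{z\in\F_p^2}|G_1(z)G_2(z)|^2\ll k^3M^2+k^4\beta^2M .
\]
\end{lemma}

\begin{proof}
We may assume that both sets are non-empty. Let $\Omega_i$ be the set attached to $G_i$ in Lemma \ref{fourth}, and put $Q_i(z)=\sum_{\theta\in\Theta_i}|F_\theta(z\cdot v_\theta)|^2$. Consider a point $z$ with $|G_1(z)|\ge|G_2(z)|$. If $z\in\Omega_1$, we bound the summand by $|G_1(z)|^4$. If $z\notin\Omega_1$, we use $|G_1(z)|^2\le256\,Q_1(z)$ and $|G_2(z)|^2\le kQ_2(z)$. The other points are treated symmetrically, so the sum is at most
\[
\sum_{z\in\Omega_1}|G_1(z)|^4+\sum_{z\in\Omega_2}|G_2(z)|^4+256k\sum_zQ_1(z)Q_2(z).
\]
Lemma \ref{fourth} bounds the first two terms. Since $\Theta_1$ and $\Theta_2$ are disjoint,
\[
\sum_zQ_1(z)Q_2(z)=\sum_{\theta\in\Theta_1}\sum_{\theta'\in\Theta_2}\|F_\theta\|_2^2\|F_{\theta'}\|_2^2\le k^2M^2 .\qedhere
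\]
\end{proof}

Next we transfer this estimate to operators. As in the Hardy--Littlewood majorant principle for even exponents, we replace Fourier coefficients by their absolute values. This also disposes of the phases in \eqref{weyl}. The random splitting below is the usual decoupling argument, as in \cite{BT}.

\begin{lemma}\label{operator}
Let $1\le|\Theta|\le k$. For $\theta\in\Theta$, let $U_\theta$ be a real function on $\F_p$ with $\widehat U_\theta(0)=0$, $\|U_\theta\|_2^2\le M$ and $\|\widehat U_\theta\|_1\le\beta$. Then $T=\sum_{\theta\in\Theta}D_\theta(U_\theta)$ satisfies
\[
\|T\|^4\ll\beta^4+\frac{k^3M^2+k^4\beta^2M}p .
\]
\end{lemma}

\begin{proof}
Take a partition $\Theta=\Theta_1\sqcup\Theta_2$, and let $T_i=\sum_{\theta\in\Theta_i}D_\theta(U_\theta)$. Then $T_i=\sum_\xi f_i(\xi)W(\xi)$, where $f_i(sv_\theta)=\widehat U_\theta(s)$ for $\theta\in\Theta_i$ and $s\ne0$, and $f_i$ vanishes elsewhere. The functions
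\[
F_\theta(j):=\sum_s|\widehat U_\theta(s)|\,e_p(sj)
\]
satisfy \eqref{hyp}, and the corresponding functions in Lemma \ref{bilinear} are $G_i(z)=\sum_\xi|f_i(\xi)|e_p(z\cdot\xi)$. By \eqref{weyl}, \eqref{parseval} and Parseval's identity on $\F_p^2$,
\begin{equation}\label{HSbound}
\|T_1T_2\|_{\HS}^2\le p\sum_\zeta\Big(\sum_{\xi+\eta=\zeta}|f_1(\xi)||f_2(\eta)|\Big)^2
=\frac1p\sum_z|G_1(z)G_2(z)|^2\ll\frac{k^3M^2+k^4\beta^2M}p .
\end{equation}
Now assign each $\theta$ to $\Theta_1$ or $\Theta_2$ independently, with equal probabilities. Then
\[
T^2=\sum_{\theta\in\Theta}D_\theta(U_\theta^2)+4\,\E\,T_1T_2 .
\]
Since $\|U_\theta\|_\infty\le\beta$, Lemma \ref{gram} shows that the first term has norm at most $\beta^2+kM/\sqrt p$. The second term is controlled by \eqref{HSbound}. Finally, $T$ is self-adjoint, so $\|T\|^4=\|T^2\|^2$, and the lemma follows.
\end{proof}

It remains to separate the large Fourier coefficients of the sets $S_\theta$ from the small ones. The small ones are handled by Lemma \ref{entries}, as in the Stein--Tomas argument \cite{To,MT}.

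\begin{proof}[Proof of Theorem \ref{proj}]
Write $P_\theta=D_\theta(1_{S_\theta})$, $R=\frac1k\sum_{\theta\in\Theta}P_\theta$, $\rho=\|R\|$ and $\epsilon=M^2/(pk)$. We may assume that $\rho>0$ and $\epsilon\le1$. If $\epsilon<k^{-4}$, then Lemma \ref{gram} gives
\[
\rho\le\frac1k+\frac M{\sqrt p}=\frac1k+\sqrt{\epsilon k}\le\frac2k .
\]
So we may also assume that $1/k\le\epsilon^{1/4}$.

Let $\psi$ be a unit vector with $R\psi=\rho\psi$. There is $\theta_0\in\Theta$ with $\|P_{\theta_0}\psi\|^2\ge\rho$. Put $\varphi=P_{\theta_0}\psi/\|P_{\theta_0}\psi\|$. Since $R-\rho\psi\psi^*$ is positive semidefinite,
\begin{equation}\label{lower}
\langle\varphi,R\varphi\rangle\ge\rho|\langle\psi,\varphi\rangle|^2\ge\rho^2 .
\end{equation}

Set $\beta=k\sqrt\epsilon$ and $\tau=M/(p\beta)$, and decompose
\[
1_{S_\theta}=\frac{|S_\theta|}p+U_\theta+V_\theta .
\]
Here $U_\theta$ is the part of the Fourier expansion of $1_{S_\theta}$ coming from the non-zero frequencies whose coefficients exceed $\tau$ in modulus. This set of frequencies is symmetric, so $U_\theta$ is real. Moreover,
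\[
\|U_\theta\|_2^2\le M,\qquad\|\widehat U_\theta\|_1\le\tau^{-1}\|\widehat U_\theta\|_2^2\le\beta,\qquad\|\widehat V_\theta\|_\infty\le\tau .
\]
Let $T=\sum_{\theta\ne\theta_0}D_\theta(U_\theta)$. We apply Lemma \ref{entries} to each $V_\theta$ with $\theta\ne\theta_0$, and obtain
\begin{equation}\label{upper}
\langle\varphi,R\varphi\rangle\le\frac1k+\frac Mp+\tau M+\frac{\|T\|}k .
\end{equation}
We have $M/p=\sqrt{\epsilon k/p}\le\sqrt\epsilon$ and $\tau M=\sqrt\epsilon$. By Lemma \ref{operator} and the assumption $k^5\le p$,
\[
\Big(\frac{\|T\|}k\Big)^4\ll\frac{\beta^4}{k^4}+\frac{M^2}{pk}+\frac{\beta^2M}p
=\epsilon^2+\epsilon+\epsilon^{3/2}\Big(\frac{k^5}p\Big)^{1/2}\ll\epsilon .
\]
Thus \eqref{lower} and \eqref{upper} give $\rho^2\ll\epsilon^{1/4}$, which proves the theorem.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}
For Theorem \ref{thm2} we use, as Ambainis \cite{Am} does, a state that is localized at scale $\sqrt p$ in both position and frequency. We measure it in the directions given by fractions of small height.

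\begin{proof}[Proof of Theorem \ref{thm2}]
Let $A=\lceil\sqrt{3k}\,\rceil$. If $A^2>p$, then $k\gg p$ and the trivial bound $h(\Theta)\le\log p$ suffices. Assume that $A^2\le p$. The number of coprime pairs of integers $1\le a,b\le A$ is at least
\[
A^2-\sum_{d\ge2}(A/d)^2\ge A^2/3\ge k .
\]
Two different such pairs satisfy $0<|ab'-a'b|<p$, so they define different directions in $\F_p^2$. Let $\Theta$ correspond to $k$ of these directions.

Let $L=\lfloor\sqrt p\rfloor$, and represent $\F_p$ by the integers in $(-p/2,p/2)$. The function $x\mapsto\max\{L-|x|,0\}$ has squared norm at least $2L^3/3$. Let $\psi$ be its normalization. Then
\[
\|W(1,0)\psi-\psi\|\le\frac{\sqrt3}L\ll p^{-1/2},\qquad\|W(0,1)\psi-\psi\|\le\frac{2\pi L}p\ll p^{-1/2}.
\]
Let $\theta\in\Theta$ come from the pair $(a,b)$, and put $Y=W(1,0)^aW(0,1)^b$. By the triangle inequality,
\[
\|Y\psi-\psi\|\ll(a+b)p^{-1/2}\ll\sqrt{k/p}.
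\]
By \eqref{weyl}, we have $Y=e_p(c)W(sv_\theta)$ for some $c\in\F_p$ and $s\ne0$. So $Y$ is diagonal in the basis indexed by $\theta$, and each $p$-th root of unity is a simple eigenvalue. Label the outcome of the measurement in this basis by the integer $X\in(-p/2,p/2)$ for which the eigenvalue is $e_p(X)$. Then
\[
\frac{16}{p^2}\,\E X^2\le\E|e_p(X)-1|^2=\|Y\psi-\psi\|^2\ll\frac kp ,
\]
so $\E|X|\ll N$, where $N=\sqrt{pk}$. Gibbs' inequality now gives
\[
H_\theta(\psi)\le\frac{\E|X|}N+\log\sum_{n\in\mathbb Z}e^{-|n|/N}\le\log N+O(1)
\]
for every $\theta\in\Theta$.
\end{proof}

The proof of Theorem \ref{thm3} exploits the phases in \eqref{weyl}, which were discarded in Lemma \ref{operator}. Commutation relations are used in a related way for Pauli operators in \cite{GHG}. For a non-trivial multiplicative character $\chi$ of $\F_p$, with $\chi(0)=0$, define
\[
A_\chi(\Theta):=\big(\chi([v_\theta,v_{\theta'}])\big)_{\theta,\theta'\in\Theta},\qquad\Lambda(\Theta):=\max_\chi\|A_\chi(\Theta)\| ,
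\]
where the maximum is over all non-trivial $\chi$.

\begin{lemma}\label{character}
Let $k=|\Theta|$, and suppose that $|S_\theta|\le M$ for all $\theta\in\Theta$. Then
\[
\Big\|\frac1k\sum_{\theta\in\Theta}D_\theta(1_{S_\theta})\Big\|\le\frac Mp+\Big(\frac1k+\frac M{pk}\max\{k,\sqrt p\,\Lambda(\Theta)\}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $F_\theta=1_{S_\theta}-|S_\theta|/p$. Fix a unit vector $\psi$, and define
\[
y_{\theta,s}:=\overline{\widehat F_\theta(s)}\,W(-sv_\theta)\psi\qquad(\theta\in\Theta,\ s\in\F_p^*).
\]
Then $\sum_{\theta,s}\|y_{\theta,s}\|^2\le kM/p$. By \eqref{weyl},
\[
\langle W(\xi)\psi,W(\eta)\psi\rangle=e_p([\eta,\xi])\,\langle W(-\eta)\psi,W(-\xi)\psi\rangle .
\]
Consequently,
\[
\sum_{\theta\ne\theta'}\langle D_\theta(F_\theta)\psi,D_{\theta'}(F_{\theta'})\psi\rangle
=\sum_{\theta\ne\theta'}\sum_{s,t\ne0}e_p(st[v_{\theta'},v_\theta])\,\langle y_{\theta',t},y_{\theta,s}\rangle\le\|K\|\frac{kM}p ,
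\]
where $K$ is the matrix indexed by $\Theta\times\F_p^*$ whose entry at $((\theta',t),(\theta,s))$ is $e_p(st[v_{\theta'},v_\theta])$ if $\theta\ne\theta'$, and zero otherwise.

Let $\chi$ be any multiplicative character, with Gauss sum $g(\chi)=\sum_{s\ne0}\chi(s)e_p(s)$. The matrix $K$ sends the function $c(\theta)\chi(s)$ to
\[
g(\chi)\,\overline\chi(t)\sum_{\theta\ne\theta'}\overline\chi([v_{\theta'},v_\theta])\,c(\theta).
\]
As $\chi$ varies, the spaces of such functions form an orthogonal decomposition, and their images are orthogonal as well. We have $|g(\chi)|=1$ for the trivial character and $|g(\chi)|=\sqrt p$ for all others. Hence $\|K\|\le\max\{k,\sqrt p\,\Lambda(\Theta)\}$. Since $\|D_\theta(F_\theta)\|\le1$, it follows that
\[
\Big\|\sum_{\theta\in\Theta}D_\theta(F_\theta)\Big\|^2\le k+\frac{kM}p\max\{k,\sqrt p\,\Lambda(\Theta)\}.
\]
Dividing by $k^2$, taking square roots and restoring the constants $|S_\theta|/p$ gives the lemma.
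\end{proof}

We also need a special case of Tropp's bound for random principal submatrices.

\begin{lemma}[\cite{Tr}]\label{tropp}
Let $n\ge3$ and $q=2\log n$. Let $B$ be an $n\times n$ Hermitian matrix with zero diagonal and entries of modulus at most $1$. Let $B'$ be the principal submatrix obtained by keeping each index independently with probability $\delta$. Then
\[
(\E\|B'\|^q)^{1/q}\ll q+\sqrt{\delta nq}+\delta\|B\| .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm1}, we may assume that $k>p^{1/5}$. We first show that
\begin{equation}\label{Lambda}
\Lambda(\Theta)\ll\sqrt{k\log p}
\end{equation}
for all but a proportion $O(1/p)$ of the $k$-element sets $\Theta$.

Let $\chi$ be non-trivial. For $\theta\ne\theta'$, the ratio $[v_\theta,v_{\theta''}]/[v_{\theta'},v_{\theta''}]$ takes each value in $\F_p^*$ once as $\theta''$ runs over the other $p-1$ directions. So the rows of $A_\chi(\F_p\cup\{\infty\})$ are orthogonal, and this matrix has norm $\sqrt p$. Write it as $B_1+iB_2$ with $B_1,B_2$ Hermitian, and apply Lemma \ref{tropp} to both, with $n=p+1$ and $\delta=k/n$. The resulting bound is $O(\sqrt{k\log p})$. By Markov's inequality, each random submatrix has norm $O(\sqrt{k\log p})$ outside an event of probability $n^{-2}$. A union bound over $\chi$ shows that the random set of indices satisfies \eqref{Lambda} with probability $1-O(1/p)$.

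The size of this random set is binomial with integer mean $k$, so it is at least $k$ with probability at least $1/2$. Conditionally on that event, a uniformly chosen $k$-element subset of it is uniformly distributed among all $k$-element sets. Since $\Lambda$ does not increase on passing to a subset, the claim follows.

Now let $\Theta$ satisfy \eqref{Lambda}, and put $N=\sqrt{pk/\log p}$. For a unit vector $\psi$, define $m(M)$ as in the proof of Theorem \ref{thm1}. Lemma \ref{character} gives
\[
m(M)\ll\frac Mp+k^{-1/2}+\Big(\frac MN\Big)^{1/2}.
\]
Since $N\ll p$ and $k>p^{1/5}$, we have $\int_1^Nm(M)\,dM/M\ll1$. By \eqref{layer}, which holds for every $k$, we conclude that $h(\Theta)\ge\log N-O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorems \ref{thm1} and \ref{thm2}, it suffices to recall the identity $I_{\rm acc}(\Theta)=\log p-h(\Theta)$; compare \cite{DHLST,BW}. Refining a measurement does not decrease the mutual information, so we may assume that its elements are multiples of rank-one projections $\varphi_y\varphi_y^*$. Given the outcome $y$, the label $(\theta,j)$ has probability $|\langle b_{\theta,j},\varphi_y\rangle|^2/k$. The mutual information is therefore
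\[
\log p-\E_y\,\frac1k\sum_{\theta\in\Theta}H_\theta(\varphi_y)\le\log p-h(\Theta).
\]
Equality holds for the measurement $\{p^{-1}W(\xi)\psi\psi^*W(\xi)^*\}_{\xi\in\F_p^2}$, where $\psi$ attains $h(\Theta)$, because each $W(\xi)$ permutes each standard basis up to phases.
\end{proof}

\end{document}
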